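\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}

\title{Approximations of Lipschitz maps via Ehresmann fibrations,\\
one chart at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Kondo's theorem that a Lipschitz map
without singular points in the sense of Clarke, from a compact Riemannian
manifold to a connected compact one of no greater dimension, is a uniform limit
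of Ehresmann fibrations. By the product rule, smoothing the map inside a single
chart creates no singular points. Doing so finitely many times produces a smooth
submersion.
\end{abstract}

\section{Introduction}

\subsection{Background: singular points of Lipschitz maps}

The critical point theory of Grove and Shiohama \cite{GS} rests on the fact that
a distance function, although not smooth, behaves like a submersion away from
its critical points. Clarke's generalized differential \cite{C} gives a notion
of singular point for every Lipschitz map (Definition \ref{def:clarke}), and so
one may ask whether a map without singular points lies close to a smooth map of
maximal rank. For a compact source, Kondo and Tanaka \cite{KT} proved this in
the case of immersions, and Kondo \cite{K} in the case of submersions. This
article gives a simpler proof of the latter result.

\subsection{Main theorem}

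Manifolds are smooth, nonempty, and without boundary. By an \emph{Ehresmann
fibration} we mean a smooth map $f:M\to N$ that is locally trivial: every
$y\in N$ has an open neighborhood $V$ such that some diffeomorphism
$f^{-1}(V)\to V\times f^{-1}(y)$ has $f$ as its first component.

\begin{theorem}[Main Theorem; Kondo \cite{K}]\label{thm:main}
Let $M$ and $N$ be compact Riemannian manifolds, with $N$ connected and
$\dim M\ge\dim N$. Suppose that $F:M\to N$ is Lipschitz and that every point of
$M$ is nonsingular for $F$ in the sense of Clarke. Then to each $\eta>0$ there
corresponds $\kappa(\eta)>0$ with the following property: whenever
$0<\ve<\kappa(\eta)$, there is a surjective Ehresmann fibration $f_\ve:M\to N$
with
\[
\max_{x\in M}d_N(f_\ve(x),F(x))<\eta .
\]
\end{theorem}

The proof in \cite[Sections 3--5]{K} smooths $F$ everywhere at once. It embeds
$N$ in Euclidean space by Nash's theorem, adds up local convolutions with a
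partition of unity, and projects back to $N$ from a tubular neighborhood. The
rank of the result is controlled through the adjoint of the generalized
differential, estimates comparing Jacobi fields with parallel transport, and a
further argument adapted from \cite{KT}.

We show instead that the \emph{hypothesis} of the theorem survives smoothing in
one chart (Lemma \ref{lem:key}). The next chart can then be treated in the same
way, with no estimate on derivatives carried over. Convolutions taken in
different charts are never compared, neither manifold is embedded, and none of
the tools just listed is needed. Besides calculus and elementary convexity, we
use only Rademacher's theorem, on which the definition of a singular point
depends, and Ehresmann's theorem, which is also the last step in \cite{K}.

\begin{remark}
The ingredients of the argument have the following sources.
\begin{enumerate}[{\rm (i)}]
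\item Smoothing chart by chart, with a cutoff function and a convolution, is the
classical way to approximate $C^1$ maps; see Munkres \cite[Section 4]{Mu} and
Hirsch \cite[Chapter 2]{H}. Kondo and Tanaka \cite[Section 1.3]{KT} use such a
cutoff for a map that is already smooth outside one point. What we add is the
use of Clarke's condition as the induction hypothesis in this scheme.
\item The derivative of a mollified Lipschitz map is an average of nearby
derivatives, and is therefore close to the generalized differential. This is
well known from Warga's theory of derivate containers \cite{W}; see also the
proof of \cite[Proposition 2.7]{AR}. For real-valued functions, smoothings with
control of the derivative are constructed by Czarnecki and Rifford \cite{CR} and
by Bernard and Suhr \cite[Section 4.2]{BS}.
\item The two lemmas of Section \ref{sec:nonsmooth} are standard (compare
\cite{C}, \cite{JMS}). We include their proofs.
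\end{enumerate}
\end{remark}

Section \ref{sec:nonsmooth} recalls the definition of a singular point and
restates it in coordinates. Section \ref{sec:local} treats smoothing in one
chart, and Section \ref{sec:proof} derives Theorem \ref{thm:main} by induction.

\section{Nonsmooth analysis in local coordinates}\label{sec:nonsmooth}

\subsection{The generalized differential}

Let $M$ and $N$ be Riemannian manifolds of dimensions $m$ and $n$, and let
$F:M\to N$ be locally Lipschitz. Using Rademacher's theorem, fix a null set
$E\subset M$ outside which $F$ is differentiable. For nearby points $x,y$ of
either manifold, $\tau^x_y$ denotes parallel transport from $x$ to $y$ along the
minimal geodesic. We use the definition of \cite[Section 2.2]{K}.

\begin{definition}\label{def:clarke}
For $p\in M$ let $K_F(p)$ be the set of all linear maps $T_pM\to T_{F(p)}N$ of
the form
\[
\lim_{j\to\infty}\tau^{F(x_j)}_{F(p)}\circ dF_{x_j}\circ\tau^p_{x_j},
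\qquad x_j\in M\setminus E,\quad x_j\to p .
\]
Its convex hull $\partial F(p):=\Conv(K_F(p))$ is the \emph{generalized
differential} of $F$ at $p$. The point $p$ is \emph{nonsingular} for $F$ if all
elements of $\partial F(p)$ have the maximal rank $\min\{m,n\}$, and
\emph{singular} otherwise.
\end{definition}

Every map that we construct from $F$ will be differentiable outside the same set
$E$. We always apply the definition with this set, or with its image in a chart.
In Euclidean space the parallel transports are identity maps.

\begin{lemma}\label{lem:chart}
Let $\alpha:U\to\R^m$ and $\beta:V\to\R^n$ be charts of $M$ and $N$ with
$F(U)\subset V$, and put $h:=\beta\circ F\circ\alpha^{-1}$. Then $p\in U$ is
nonsingular for $F$ if and only if $\alpha(p)$ is nonsingular for $h$.
\end{lemma}

\begin{proof}
For $x$ near $p$ consider the isomorphisms $P_x:=d\alpha_x\circ\tau^p_x$ and
$Q_x:=d\beta_{F(x)}\circ\tau^{F(p)}_{F(x)}$, which depend continuously on $x$.
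If $x\notin E$, the chain rule gives
\[
dh_{\alpha(x)}
=Q_x\circ\bigl(\tau^{F(x)}_{F(p)}\circ dF_x\circ\tau^p_x\bigr)\circ P_x^{-1}.
\]
Hence the linear isomorphism $A\mapsto Q_p\circ A\circ P_p^{-1}$ carries
$K_F(p)$ onto $K_h(\alpha(p))$. It preserves convex hulls and ranks.
\end{proof}

\subsection{A criterion for nonsingular points}

Call a set $C$ of real $n\times m$ matrices \emph{regular} if it is compact,
convex, and consists of matrices of maximal rank. Since maximal rank is an open
condition, if $C$ is regular then so is
\[
C^\delta:=\{A+B\mid A\in C,\ \|B\|\le\delta\}
\]
for all sufficiently small $\delta>0$. Here $\|\cdot\|$ is the operator norm. We
write $B_r(p)$ for the open ball of radius $r$ about $p$.

\begin{lemma}\label{lem:criterion}
Let $h:\R^m\to\R^n$ be locally Lipschitz and differentiable outside a null set
$Z$. A point $p$ is nonsingular for $h$ if and only if some regular set contains
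$dh_x$ for all $x\notin Z$ in a neighborhood of $p$.
\end{lemma}

\begin{proof}
Such a regular set is closed and convex, so it contains $\partial h(p)$, and $p$
is nonsingular. Conversely, let $p$ be nonsingular. Since $dh$ is bounded near
$p$, the set
\[
K_h(p)=\bigcap_{r>0}\ol{\{dh_x\mid x\in B_r(p)\setminus Z\}}
\]
is compact, and hence so is its convex hull $C:=\partial h(p)$. Thus $C$ is
regular, and so is $C^\delta$ for some $\delta>0$. If there were points
$x_j\notin Z$ with $x_j\to p$ and $dh_{x_j}\notin C^\delta$, a subsequence of
$dh_{x_j}$ would converge to an element of $K_h(p)\subset C$ at distance at
least $\delta$ from $C$. This is absurd, so $C^\delta$ is the required set.
\end{proof}

\section{Local smooth approximation of Lipschitz maps}\label{sec:local}

Let $h:\R^m\to\R^n$ be locally Lipschitz and differentiable outside a null set
$Z$. For each $t>0$ take a smooth function $\rho_t\ge0$ on $\R^m$ with support
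in $B_t(0)$ and integral $1$. The convolution
$(\rho_t*h)(x)=\int\rho_t(y)h(x-y)\,dy$ is smooth, and it converges to $h$
uniformly on compact sets as $t\downarrow0$. Moreover,
\begin{equation}\label{eq:average}
d(\rho_t*h)_x=\int\rho_t(y)\,dh_{x-y}\,dy\qquad(x\in\R^m).
\end{equation}
This follows from dominated convergence, because $h$ is differentiable at $x-y$
for almost every $y$ and its difference quotients are locally bounded.

Given a smooth function $\varphi:\R^m\to[0,1]$ with compact support, define
\begin{equation}\label{eq:smoothing}
h_t:=(1-\varphi)\,h+\varphi\,(\rho_t*h).
\end{equation}
The following properties can be read off from this formula:
\begin{enumerate}[{\rm (a)}]
\item $h_t$ is locally Lipschitz and differentiable outside $Z$;
\item $h_t=h$ outside $\supp\varphi$, and $h_t\to h$ uniformly as
$t\downarrow0$;
\item $h_t$ is smooth on every open set on which $h$ is smooth, and on every
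open set on which $\varphi\equiv1$.
\end{enumerate}

\begin{lemma}[Key Lemma]\label{lem:key}
If $h$ has no singular points, then neither has $h_t$ for all sufficiently small
$t>0$.
\end{lemma}

\begin{proof}
Fix $p\in\supp\varphi$. By Lemma \ref{lem:criterion} there are $r>0$ and a
regular set $C$ such that $dh_x\in C$ for all $x\in B_{2r}(p)\setminus Z$.
Choose $\delta>0$ so that $C^\delta$ is regular. For $t<r$ and
$x\in B_r(p)\setminus Z$ the product rule gives
\[
d(h_t)_x
=\Bigl[(1-\varphi(x))\,dh_x+\varphi(x)\,d(\rho_t*h)_x\Bigr]
+(\rho_t*h-h)(x)\,d\varphi_x .
\]
By \eqref{eq:average}, $d(\rho_t*h)_x$ is an average of elements of the closed
convex set $C$, so it lies in $C$. Hence the bracket lies in $C$ too. The last
term tends to $0$ uniformly on $B_r(p)$ as $t\downarrow0$. Thus, for all small
$t$, we have $d(h_t)_x\in C^\delta$ throughout $B_r(p)\setminus Z$, and
Lemma \ref{lem:criterion} shows that $h_t$ has no singular points in $B_r(p)$.

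Finitely many of these balls cover $\supp\varphi$, and on the open complement of
$\supp\varphi$ we have $h_t=h$. The lemma follows.
\end{proof}

\section{Proof of Main Theorem (Theorem \ref{thm:main})}\label{sec:proof}

\subsection{Global smooth approximation}

For continuous maps $G,G':M\to N$ with $M$ compact, write
$D(G,G'):=\max_{x\in M}d_N(G(x),G'(x))$.

\begin{proposition}\label{prop:global}
Let $M$ and $N$ be Riemannian manifolds with $M$ compact, and let $F:M\to N$ be
a Lipschitz map without singular points. For every $\ve>0$ there is a smooth map
$f_\ve:M\to N$, of maximal rank at every point, such that $D(f_\ve,F)<\ve$.
\end{proposition}

\begin{proof}
Every point of a manifold has arbitrarily small neighborhoods diffeomorphic to
Euclidean space. Since $M$ is compact and $F$ is continuous, we can therefore
choose an open cover $W_1,\dots,W_k$ of $M$ and, for each $i$,
\begin{itemize}
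\item charts $\alpha_i:U_i\to\R^m$ of $M$ and $\beta_i:V_i\to\R^n$ of $N$, both
\emph{onto}, with $F(\ol{U_i})\subset V_i$;
\item a smooth function $\psi_i:M\to[0,1]$ with $\supp\psi_i\subset U_i$ and
$\psi_i\equiv1$ on $W_i$.
\end{itemize}
The sets $F(\ol{U_i})$ are compact. After decreasing $\ve$, we may thus assume
that $D(G,F)<\ve$ implies $G(U_i)\subset V_i$ for all $i$.

Starting from $F_0:=F$, we construct maps $F_0,\dots,F_k:M\to N$ such that
\begin{enumerate}[{\rm (I)}]
\item $F_i$ is locally Lipschitz, is differentiable outside $E$, and has no
singular points;
\item $D(F_i,F)<\ve$;
\item $F_i$ is smooth on $W_j$ for $1\le j\le i$.
\end{enumerate}
These conditions hold for $i=0$. Suppose that $F_{i-1}$ has been constructed. By
(II) the map
\[
h:=\beta_i\circ F_{i-1}\circ\alpha_i^{-1}:\R^m\to\R^n
\]
is defined. By (I) and Lemma \ref{lem:chart} it is locally Lipschitz, is
differentiable outside the null set $Z:=\alpha_i(E\cap U_i)$, and has no
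singular points. Form $h_t$ as in \eqref{eq:smoothing} with
$\varphi:=\psi_i\circ\alpha_i^{-1}$, and set
\[
G_t:=
\begin{cases}
\beta_i^{-1}\circ h_t\circ\alpha_i&\text{on }U_i,\\
F_{i-1}&\text{on }M\setminus\supp\psi_i .
\end{cases}
\]
These two open sets cover $M$, and by (b) the two formulas agree on their
intersection. For small $t$ the map $G_t$ satisfies (I), by (a) and
Lemmas \ref{lem:key} and \ref{lem:chart}. Since $\beta_i^{-1}$ is uniformly
continuous on bounded sets, (b) gives $D(G_t,F_{i-1})\to0$ as $t\downarrow0$, so
$G_t$ also satisfies the strict inequality (II) for small $t$. Finally, by (c),
$G_t$ is smooth on $W_i$ and is still smooth on $W_1,\dots,W_{i-1}$. Taking
$F_i:=G_t$ for a small $t$ completes the induction.

The map $f_\ve:=F_k$ is smooth on $M$ and satisfies $D(f_\ve,F)<\ve$. Since
$df_\ve$ is continuous and $M\setminus E$ is dense, we have
$(df_\ve)_p\in\partial f_\ve(p)$ for every $p\in M$. By (I), $(df_\ve)_p$ has
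maximal rank.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use Ehresmann's theorem \cite{E}: \emph{a proper, surjective, smooth
submersion between manifolds without boundary is locally trivial.}

Put $\kappa(\eta):=\eta$. For $0<\ve<\kappa(\eta)$ let $f_\ve$ be given by
Proposition \ref{prop:global}, so that $D(f_\ve,F)<\ve<\eta$. As
$\dim M\ge\dim N$, the map $f_\ve$ is a submersion. Its image is therefore open,
as well as compact and nonempty, and so is the whole of the connected manifold
$N$. Since $M$ is compact, $f_\ve$ is proper. By Ehresmann's theorem it is an
Ehresmann fibration of $M$ onto $N$. \qed

\begin{remark}
For $\dim M\le\dim N$, Proposition \ref{prop:global} gives the uniform
approximation by immersions in \cite[Theorem 1.3]{KT}, for which Li \cite{Li}
has proposed a different proof using geometric measure theory. The theorem in
\cite{KT} also bounds the Lipschitz constants of the immersions. No such bound
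is part of Theorem \ref{thm:main}, and we do not address it here.
\end{remark}

\end{document}
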